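\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Large spectral sets in $\ZZ_p^3$ tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a spectral subset of $\ZZ_p^3$ which does not tile has $o(p^2)$ elements as $p\to\infty$, and fewer than $\frac{13}{16}p^2-p$ elements for every prime $p\ge11$. The previous upper bound was $p^2-p\sqrt p+\sqrt p$.
\end{abstract}
\maketitle

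\section{Introduction}

Fuglede \cite{Fuglede} conjectured that a bounded set of positive measure in $\mathbb R^d$ tiles by translations exactly when its $L^2$ space has an orthogonal basis of exponentials. The counterexamples, from Tao's in dimension five \cite{Tao04} to Zhang's recent ones in the plane \cite{Zhang}, come from finite Abelian groups. This has made the finite problem a subject in its own right.

Let $p$ be a prime. Two sets $A,B\subseteq\ZZ_p^d$ form a \emph{spectral pair} if the characters $x\mapsto e^{2\pi i\langle x,b\rangle/p}$, $b\in B$, are an orthogonal basis of $\CC^A$; the set $A$ is then \emph{spectral}. It is a \emph{tile} if some of its translates partition $\ZZ_p^d$. For odd $p$ the following is known.
\begin{enumerate}
\item Spectral sets and tiles coincide for $d\le2$ \cite{IMP}.
\item There are spectral sets that do not tile for $d\ge4$ \cite{FS,Mattheus}.
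\item For $d=3$ tiles are spectral, and a spectral set that does not tile has $kp$ elements with $1<k<p$ \cite{Aten}.
\item No such set exists if $p\le7$, or if $k\ge p-2$ \cite{FMV}.
\item No such set exists if $kp>p^2-p\sqrt p+\sqrt p$ \cite{Mal}.
\end{enumerate}
The last result, which Malikiosis obtained from Delsarte's linear programming bound and estimates for blocking sets, is to our knowledge the best available for large $p$. It excludes about $\sqrt p$ values of $k$. We exclude all but $o(p)$ of them.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a $p_0$ such that, for all primes $p\ge p_0$, no set $A\subseteq\ZZ_p^3$ with $\varepsilon p^2\le|A|<p^2$ is spectral.
\end{thm}

The first half of the argument also gives an explicit range, which contains that of \cite{Mal}.

\begin{thm}\label{explicit}
If $p\ge11$, no set $A\subseteq\ZZ_p^3$ with $\frac{13}{16}p^2-p\le|A|<p^2$ is spectral.
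\end{thm}

We do not settle the whole conjecture in $\ZZ_p^3$: the range $k=o(p)$ remains open.

The proofs combine the positivity constraints studied in \cite{KMMS,Mal} with information modulo $p$. The first nonzero power sum of $A$ is a form that vanishes on the directions determined by $B$, while the power sums of $B$ of smaller degree vanish identically. The latter is a Cayley--Bacharach condition, which forces $B$ onto curves or surfaces of bounded degree. In each case $B$ turns out to determine too many directions.

Several ingredients have earlier sources. Power sums are a classical tool for direction problems \cite{LS,KS}, and Ball and G\'acs \cite{BG} used their vanishing to put a planar set on a curve of low degree. Lemma \ref{EP} is a form of a result of Ellia and Peskine \cite{EP}. Points on curves are counted by the method of St\"ohr and Voloch \cite{SV}. The use of complete intersections in Section \ref{curves} is in the spirit of \cite{Kollar}, and Section \ref{surfaces} follows the pattern of Tao's algebraic regularity lemma \cite{Tao15}.

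Section \ref{pairs} recalls the basic facts and introduces the power sums. Section \ref{moments} bounds the number of determined directions from below, and Section \ref{planecurves} bounds it from above. Sections \ref{curves} and \ref{surfaces} treat sets on space curves and on surfaces. Both theorems are proved in Section \ref{proofs}, and Section \ref{conclusion} discusses what is left.

\section{Spectral pairs and power sums}\label{pairs}

Throughout, $p\ge11$ and $(A,B)$ is a spectral pair in $\ZZ_p^3=\FF_p^3$ with $|A|=|B|=kp$ and $1<k<p$. Let $\PP$ be the plane at infinity. Its points $P,Q$ are the directions, and each of its lines $\ell$ is the line at infinity of $p$ parallel planes, which form the \emph{class} $\ell$. We write $D(B)\subseteq\PP$ for the set of directions of the nonzero differences of $B$. Curves and surfaces are taken over $\Fb$, and \emph{rational} means defined over $\FF_p$.

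\begin{prop}[{\cite{Aten}, \cite[Sections 2 and 3]{FMV}}]\label{basic}
The pair $(B,A)$ is also spectral, and the following hold.
\begin{enumerate}
\item If $\xi\in B-B$ is nonzero, then $\langle a,\xi\rangle$ takes each value $k$ times as $a$ runs over $A$.
\item The set $D(B)$ contains no line of $\PP$.
\item A plane contains at most $p$ points of $B$, and a line at most $\min\{k,p-k\}$.
\end{enumerate}
\end{prop}

\begin{thm}[Sz\H onyi \cite{Sz}]\label{szonyi}
A noncollinear set of $m\le p$ points in $\FF_p^2$ determines at least $(m+3)/2$ directions.
\end{thm}

Put $M_j^A(\xi)=\sum_{a\in A}\langle a,\xi\rangle^j\in\FF_p[\xi_1,\xi_2,\xi_3]$, and define $M_j^B$ in the same way.

\begin{lemma}\label{nonzero}
We have $M_j^A\ne0$ for some $1\le j\le p-2$.
\end{lemma}

\begin{proof}
Suppose not. For $\xi\neq0$, the numbers $n_i=|\{a\in A:\langle a,\xi\rangle=i\}|$ satisfy $\sum_in_ii^j\equiv0\pmod p$ for $0\le j\le p-2$, so they are congruent to each other. They lie in $[0,p]$. Hence every class is either \emph{uniform}, with $k$ points of $A$ on each plane, or \emph{full}, with $k$ planes of $p$ points and the others empty.

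Let $F$ be the set of full classes, and let $N(x)$ count the planes through $x$ with $p$ points of $A$. Summing $|A\cap\Pi|-k$ over all planes $\Pi\ni x$ gives
\[pN(x)-k|F|=p^2\mathbf 1_A(x)-k.\]
So $|F|\equiv1\pmod p$, and $N$ is constant modulo $p$. Summing $N$ along an affine line of direction $P$ gives $k\,|\{\ell\in F:P\notin\ell\}|\equiv0\pmod p$. Thus every $P$ lies on $1$ or $p+1$ lines of $F$. In particular $F$ contains two lines, and all classes through their common point $P$ are full. But $|B|>p$, so some nonzero $\xi\in B-B$ is orthogonal to $P$. The class $\xi^\perp$ is uniform, a contradiction.
\end{proof}

Let $e\le p-2$ be the least positive integer for which $M_e^A$ or $M_e^B$ is nonzero. Exchanging the two sets if needed, we assume $M:=M_e^A\ne0$, and we put
\[T=\{P\in\PP:M(P)\ne0\}\neq\varnothing.\]
By Proposition \ref{basic}(1), $M$ vanishes on $B-B$, so $T\cap D(B)=\varnothing$. A line that misses $T$ is a component of the curve $M=0$, and any other line has at least $p+1-e$ points in $T$. Counting along the lines through a point of $T$ gives $|\PP\setminus T|\le e(p+1)$. Since $e<p$ and $p$ divides $|B|$, the minimality of $e$ gives
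\begin{equation}\label{vanish}
\sum_{b\in B}h(b)=0\qquad\text{whenever }\deg h<e.
\end{equation}

Call a finite set $X$ \emph{$r$-dependent} if there are weights $w(x)\in\Fb$, all nonzero, with $\sum_Xw(x)h(x)=0$ for all polynomials $h$ of degree at most $r$. In a projective plane we use forms of degree $r$ instead. Thus $B$ is $(e-1)$-dependent. If $X$ is $r$-dependent, then $X\setminus\{f=0\}$ is $(r-\deg f)$-dependent, with weights $wf$.

Let $H_X(j)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $j$ (forms of degree $j$ in the projective case). If $X$ is $r$-dependent, the spaces for $j$ and $r-j$ are orthogonal under a nondegenerate bilinear form, so
\begin{equation}\label{half}
H_X(j)+H_X(r-j)\le|X|.
\end{equation}
For any $X$ and $f$, multiplication by $f$ shows that
\begin{equation}\label{horace}
H_X(j)\ge H_{X\cap\{f=0\}}(j)+H_{X\setminus\{f=0\}}(j-\deg f).
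\end{equation}

\section{Second moments on the finite projective plane}\label{moments}

For multisets $X,Y$ in $\FF_p^3$, put $\kappa_X=|X|/p^2$ and $\nu_X(\Pi)=|X\cap\Pi|/p$. Let
\[c_\ell(X,Y)=\frac1p\sum_{\Pi\text{ in the class }\ell}\nu_X(\Pi)\nu_Y(\Pi)-\kappa_X\kappa_Y\]
be the covariance of $\nu_X$ and $\nu_Y$ on the class $\ell$. Let $p^2\rho_P(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $x\ne y$ and direction $P$. We abbreviate $c_\ell(X,X)$ to $c_\ell(X)$, and $\rho_P(X,X)$ to $\rho_P(X)$. Then $c_\ell(X,Y)^2\le c_\ell(X)c_\ell(Y)$. For $X\subseteq B$ we have $0\le\nu_X\le1$, so $c_\ell(X)\le\kappa_X(1-\kappa_X)$.

Counting the planes through each pair of points gives
\begin{align}
\sum_{\ell\ni P}c_\ell(X,Y)&=\rho_P(X,Y)+\kappa_{X\cap Y}-\kappa_X\kappa_Y,\label{pencil}\\
\sum_{\ell}c_\ell(X,Y)&=p\,\kappa_{X\cap Y}-\kappa_X\kappa_Y,\label{total}
\end{align}
where multiplicities are multiplied in $X\cap Y$. Hence
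\begin{equation}\label{rho}
\rho_P(X,Y)=\Big(1-\frac1p\Big)\kappa_X\kappa_Y+\sum_{\ell\ni P}c_\ell(X,Y)-\frac1p\sum_\ell c_\ell(X,Y).
\end{equation}
Two lines meet in one point, so any real numbers $\psi_\ell$ satisfy $\sum_P(\sum_{\ell\ni P}\psi_\ell)^2=p\sum\psi_\ell^2+(\sum\psi_\ell)^2$. It follows that
\begin{equation}\label{variance}
\sum_P\Big(\sum_{\ell\ni P}\psi_\ell-\frac1p\sum_\ell\psi_\ell\Big)^2\le p\sum_\ell\psi_\ell^2.
\end{equation}

\begin{lemma}\label{many}
$\displaystyle |D(B)|\ge\frac{(kp-1)^2}{p^2-kp+k^2-p-k+1}.$
\end{lemma}

\begin{proof}
Put $h=\kappa_B(1-\kappa_B)$ and $S=\sum_\ell c_\ell(B)=\kappa_B(p-\kappa_B)$. By \eqref{pencil} and $0\le c_\ell(B)\le h$,
\begin{align*}
\sum_P\rho_P(B)^2&=p\sum_\ell c_\ell(B)^2+S^2-2(p+1)hS+(p^2+p+1)h^2\\
&\le S^2-(p+2)hS+(p^2+p+1)h^2=\kappa_B^2\,(p^2-kp+k^2-p-k+1).
\end{align*}
Also $\sum_P\rho_P(B)=\kappa_B(kp-1)$. Apply the Cauchy--Schwarz inequality.
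\end{proof}

\section{Dependent sets and plane curves}\label{planecurves}

\begin{lemma}\label{EP}
Let $X$ be a nonempty $r$-dependent set in the projective plane over $\Fb$. Suppose that $0<t\le(r+2)/2$ and $|X|<t(r+3-t)$. Then $X$ lies on a reduced curve of degree $s<t$, and each irreducible component of this curve, of degree $d$ say, contains at least $d(r+3-s)$ points of $X$.
\end{lemma}

\begin{proof}
Take a curve of least degree $s$ through $X$. If $s>\lceil r/2\rceil$, then \eqref{half} with $j=\lfloor r/2\rfloor$ gives $|X|\ge(r+2)(r+4)/4\ge t(r+3-t)$. So $s\le\lceil r/2\rceil$.

Let $\gamma$ be a component of degree $d$, and let $Y$ be the set of points of $X$ on no other component. Then $Y$ is nonempty and $r'$-dependent, where $r'=r-s+d$. Every section of $\cO_\gamma(r')$ is a form, so the ideal sheaf $\mathcal I$ of $Y$ in $\gamma$ has $H^1(\mathcal I(r'))\ne0$. Serre duality gives a nonzero map $\mathcal I(r')\to\cO_\gamma(d-3)$. It is injective with finite cokernel, and comparing Euler characteristics gives $|Y|\ge d(r'-d+3)=d(r+3-s)$. Summing over the components, $|X|\ge s(r+3-s)$. Hence $s<t$.
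\end{proof}

The next lemma is essentially \cite[Theorem 0.1]{SV}.

\begin{lemma}\label{SVplane}
An irreducible projective plane curve of degree $2\le d<p$ has at most $d(d+p-1)/2$ rational points.
\end{lemma}

\begin{proof}
Let $f=0$ be the curve and put $G=\sum x_i^p\partial_if$. In a standard affine chart, $G\equiv(x^p-x)f_x+(y^p-y)f_y$ modulo $f$. At a rational point of the curve this lies in $(f)+\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal. So the intersection multiplicity is at least $2$, and B\'ezout's theorem gives the bound unless $f$ divides $G$.

In that case $y^p-y=(x^p-x)y'$ near a smooth point with local parameter $x$. Differentiating gives $y''=0$. But the order of contact of the tangent there lies between $2$ and $d<p$, so $y''\ne0$.
\end{proof}

\begin{prop}\label{Tlarge}
We have $|T|\ge\frac29k^2$. If $k\ge2p/3$, then $|T|\ge\frac29(p+1)(p+7)$.
\end{prop}

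\begin{proof}
Choose a linear form $L$ over $\FF_{p^3}$ with no zero in $\PP$. If $h$ is a form of degree $p$, then $ML^{p-2-e}h$ has degree $2(p-1)<3(p-1)$. Its sum over $\FF_p^3$, and hence over $\PP$, vanishes. So $T$ is $p$-dependent.

Put $t=(p+7)/3$ if $k\ge2p/3$, and $t=k^2/(3p)$ otherwise. It suffices to show that $|T|\ge t(p+3-t)$. If this fails, Lemma \ref{EP} gives a curve of degree $s<t$ through $T$. A component of degree $d\ge2$ would give $p+3-s\le(d+p-1)/2$ by Lemma \ref{SVplane}, and hence $3s\ge p+7$. So $T$ is covered by $s$ lines, each containing at most $s-2$ points of $D(B)$. Considering another line through a point of $T$, we get $e\ge p+1-s$. In particular $s\ge2$.

Let $\ell$ be one of the $s$ lines. Since $s<(k+7)/2$, Theorem \ref{szonyi} shows that if a plane of the class $\ell$ has at least $k$ points of $B$, then they are collinear. By Proposition \ref{basic}(3), this is impossible for $k\ge2p/3$. For smaller $k$ it shows that the class partitions $B$ into $p$ collinear sets of size $k$, with at most $s$ different directions.

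Let $\ell'$ be another of the lines, and put $Q=\ell\cap\ell'$. A set of the first partition with direction other than $Q$ would meet $k$ sets of the second. At least $k/s$ of these would be parallel, and therefore coplanar, giving a plane with $k^2/s>p$ points of $B$. So $B$ consists of $k$ points on each of $p$ lines of direction $Q$. By \eqref{vanish}, its projection along $Q$ is an $(e-1)$-dependent set of $p$ points, and $e-1\ge2p/3$. By Lemma \ref{EP} with $t=2$ this projection is collinear. Then $B$ lies in a plane, a contradiction.
\end{proof}

\section{Dependent sets and space curves}\label{curves}

In this section and the next we assume that Theorem \ref{main} is false. There is then a sequence of pairs $(A,B)$ with $p\to\infty$ and $k\gg p$. All objects depend on $p$, and the word ``bounded'' and the symbols $O$, $o$, $\gg$ refer to this sequence. We pass to subsequences freely, and assume that
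\[k/p\to\kappa>0,\qquad e/p\to\delta,\qquad |T|/p^2\to\theta.\]

We use two standard facts about varieties of bounded degree. First, an irreducible curve defined over $\FF_p$ has $p+O(\sqrt p)$ rational points (Weil), and the Chebotarev density theorem holds with the same error. Second, by the Lefschetz principle, statements about irreducibility, tangency and monodromy that hold over $\CC$ hold over $\Fb$ for large $p$, with exceptional sets of bounded degree. We prove such statements over $\CC$.

\begin{lemma}\label{limits}
We have $0<\theta<1$, $\kappa<1$, $1-\theta\le\delta$ and $\kappa<\delta$.
\end{lemma}

\begin{proof}
Proposition \ref{Tlarge} gives $\theta>0$, and Lemma \ref{many} gives $1-\theta\ge\kappa^2/(1-\kappa+\kappa^2)$. So $\theta<1$ and $\kappa<1$. The bound $|\PP\setminus T|\le e(p+1)$ gives $1-\theta\le\delta$.

Suppose that $(\mu+o(1))p$ lines miss $T$. Then $\mu\le\delta$, and $\theta\le1-\mu+\mu^2/2$ by inclusion--exclusion. Summing \eqref{pencil} over $P\in T$ gives
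\[\sum_\ell c_\ell(B)\,|T\cap\ell|=|T|\,\kappa_B(1-\kappa_B).\]
A line meeting $T$ does so in at least $p+1-e$ points. Together with \eqref{total} and $c_\ell(B)\le\kappa_B(1-\kappa_B)$, this yields
\[(1-\delta)\big(1-\mu(1-\kappa)\big)\le(1-\kappa)\theta.\]
If $\delta\le\kappa$, we get $1-\mu+\mu\kappa\le\theta\le1-\mu+\mu^2/2$ with $\mu\le\kappa$. This forces $\mu=0$ and $\theta=1$, a contradiction.
\end{proof}

A \emph{simple tangent} of a plane curve is an affine line that has contact of order two at one smooth point and is transversal elsewhere.

\begin{lemma}\label{monodromy}
Let $\gamma$ be an irreducible plane curve of bounded degree $d\ge2$. For all but $O(1)$ directions, $\gamma$ has a simple tangent in that direction, and the projection along it is a cover of the line with monodromy group $S_d$. If a second cover of the line is unbranched at this tangent, the joint monodromy group contains $S_d\times1$.
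\end{lemma}

\begin{proof}
The tangent direction is nonconstant, and all but finitely many tangents are simple. By Pirola and Schlesinger \cite{PS}, there are only finitely many points off an irreducible complex plane curve from which the projection has monodromy smaller than $S_d$. A loop around the simple tangent acts as a transposition on the first cover and trivially on the second. Its conjugates generate $S_d\times1$.
\end{proof}

\begin{prop}\label{onsurface}
For every $\eta>0$, some surface of bounded degree contains all but at most $\eta p^2$ points of $B$ for large $p$.
\end{prop}

\begin{proof}
For each $s$ choose a surface of degree at most $s$ containing as many points of $B$ as possible. Remove from $B$ the points on these surfaces for $s\le s(p)$, where $s(p)\to\infty$ slowly enough. The remaining set $B_0$ is $r$-dependent with $r=e-o(p)$. By maximality, surfaces of any fixed degree contain only $o(p^2)$ points of $B_0$, uniformly. If the proposition fails, then $|B_0|\gg p^2$. We derive a contradiction from this.

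\step{Step 1: $B_0$ lies on a complete intersection.}
Some squarefree polynomial $f$ over $\FF_p$ of degree $O(p^{2/3})$ vanishes on $B_0$. Let $f_i$ be its irreducible factors over $\FF_p$, of degrees $s_i$, and let $f_i$ vanish at $n_i$ points of $B_0$. Then $n_i/s_i=o(p^2)$ uniformly in $i$.

For $t\ge s_i$, the polynomials of degree at most $t$ span a space of dimension at least $s_it^2/6$ modulo $f_i$. So some $h_i$ of degree $o(p)$, not divisible by $f_i$, vanishes at these $n_i$ points. The polynomial $h=\sum_ih_if/f_i$ is coprime to $f$ and vanishes on $B_0$.

Let $Z$ be the projective scheme $f=h=0$, and put $\tau=\deg f+\deg h=o(p)$. Let $Z'\subseteq Z$ be a subscheme of pure dimension one. A general plane section of $Z'$ is a subscheme of a planar complete intersection, so it imposes independent conditions in all degrees $j\ge\tau$. In these degrees the Hilbert function of $Z'$ grows by at least $\deg Z'$ at each step. Therefore
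\begin{equation}\label{chi}
\chi(\cO_{Z'})\ge-\tau\deg Z'.
\end{equation}

\step{Step 2: $B_0$ lies on a curve $Z'\subseteq Z$ with $|B_0|\ge(e-o(p))\deg Z'$.}
Let $\mathcal I$ be the ideal sheaf of $B_0$ in $Z$. As $Z$ is a complete intersection, every section of $\cO_Z(r)$ is a form. So the weights define a functional on the cokernel of $H^0(\cO_Z(r))\to H^0(\cO_{B_0}(r))$, which is a subspace of $H^1(\mathcal I(r))$. Extend it and apply Serre duality to get a map $\phi:\mathcal I(r)\to\omega_Z$.

For $b\in B_0$, the class of $\phi$ in the local group $\operatorname{Ext}^1(\cO_{\{b\}},\omega_Z)$ is the weight of $b$. Hence $\phi$ is nonzero near $b$. The annihilator $\mathcal J$ of the image of $\phi$ therefore defines a subscheme $Z'$ of pure dimension one containing $B_0$. The image is isomorphic to $(\mathcal I/\mathcal J)(r)$ and has finite colength in $\omega_{Z'}\subseteq\omega_Z$. Thus
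\[r\deg Z'+\chi(\cO_{Z'})-|B_0|\le\chi(\omega_{Z'})=-\chi(\cO_{Z'}),\]
and \eqref{chi} gives $|B_0|\ge(r-2\tau)\deg Z'$.

\step{Step 3: components of large degree have few points.}
Fix an integer $m>4/\delta$. Let $\gamma$ be a reduced irreducible component of $Z$, of degree $d$. We show that, for large $p$, it has fewer than $\frac34ed$ rational points unless $d\le m$ and $\gamma$ is defined over $\FF_p$.

If $\gamma$ is not defined over $\FF_p$, its rational points lie on its Frobenius conjugate. By \eqref{chi} applied to their union, the two curves share at most $2+2\tau d$ points.

Now let $\gamma$ be defined over $\FF_p$, with $d>m$. By \eqref{chi}, its geometric genus $g$ and its number of singular points are at most $1+\tau d$. Let $N$ count the rational points of its normalization. Surfaces of degree $m$ cut out a linear system of degree $md$ and of bounded projective dimension $R$. Here $R\ge m^2/2$, since a general plane section imposes at least $j+1$ conditions in each degree $j\le m$.

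Suppose that the Wronskian of a basis of this system is nonzero. Then the orders are $0,\dots,R$, and the St\"ohr--Voloch bound \cite[Proposition 2.1 and Theorem 2.13]{SV} gives
\[N\le(R+1)g+(p+R)md/R\le(2/m+o(1))pd.\]
Otherwise, take a minimal subfamily of a rational basis with zero Wronskian, of size $j+1$. It satisfies a linear relation over the constants of the derivation, that is, over the field of $p$-th powers. The ratios of the coefficients are ratios of $j\times j$ Wronskians, so they are functions of degree at most $jmd+j^2g=o(pd)$. One of them is nonconstant, and its $p$-th root is a function over $\FF_p$ of degree $o(d)$. Counting its fibers gives $N=o(pd)$. In both cases the claim follows.

\step{Step 4: there are many plane curves.}
Fix $\lambda$ with $\max\{3/4,\kappa/\delta,1-1/m\}<\lambda<1$. By Step 2, the components $\gamma$ of $Z'$ with $|B_0\cap\gamma|<\lambda e\deg\gamma$ contain at most $(\lambda+o(1))|B_0|$ points in total. The other components are defined over $\FF_p$ and have degree $d\le m$, so there are $\gg p$ of them. None is a line, because $\lambda e>k$.

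Each of them is planar. Indeed, for $b\in B_0\cap\gamma$ the polynomial $M(x-b)$ vanishes on $B_0\cap\gamma$, and to order $e$ at $b$. As $\lambda ed+e-1>ed$, it vanishes on $\gamma$. The same count then shows that $M(x-y)=0$ for all $x,y\in\gamma$. So the secant directions of $\gamma$ are not dense. Any two tangent lines are therefore coplanar, and $\gamma$ is planar.

Keep a family $\mathcal C$ of these curves with $p\ll|\mathcal C|\le p$. Each has at least $\frac32e$ points of $B_0$, and any two meet in $O(1)$ points. By inclusion--exclusion, a plane contains $O(1)$ of them, and a surface of bounded degree contains $o(p)$ of them. Let $W$ be the multiset sum of the sets $\gamma(\FF_p)$, $\gamma\in\mathcal C$. Then $|W|=(1+o(1))p|\mathcal C|$ and $\nu_W=O(1)$.

\step{Step 5: for each fixed $\beta>0$, only $o(p)$ lines have $c_\ell(W)>\beta$.}
Suppose that these lines form a set $\mathcal L$ of size $\gg p$.

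Fix a direction $Q$. Two curves of $\mathcal C$ contribute $O(1)$ pairs of direction $Q$, unless they have the same projection along $Q$. In that case they contribute $O(p)$ pairs and lie on a common cylinder of bounded degree. Hence $\rho_Q(W)=o(p)$, uniformly in $Q$. By \eqref{pencil}, every point lies on $o(p)$ lines of $\mathcal L$.

Call $\gamma$ \emph{generic} for $\ell$ if the class $\ell$ cuts the plane of $\gamma$ in lines whose direction is not excluded in Lemma \ref{monodromy}. Each $\gamma$ is generic for all but $o(p)$ lines of $\mathcal L$. After discarding $o(p)$ lines, each $\ell\in\mathcal L$ has only $o(p)$ nongeneric curves, and these change $c_\ell(W)$ by $o(1)$.

Two generic curves contribute $O(p^{-2})$ to $c_\ell(W)$. By Weil's bound they contribute only $O(p^{-5/2})$ if their fiber product over the pencil of planes of the class is irreducible. So some generic $\gamma$ has a reducible fiber product with $\gg p$ generic curves $\gamma'$. By Lemma \ref{monodromy}, a simple tangent of each such $\gamma'$ lies in one of the $O(1)$ planes at which $\gamma$ is branched. Hence some plane $\Pi_\ell$ over $\Fb$, with line at infinity $\ell$, is tangent to $\gg p$ curves of $\mathcal C$ at smooth points.

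By H\"older's inequality, a positive proportion of the triples of curves have $\gg p$ common tangent planes $\Pi_\ell$. Fix two distinct curves that occur together in $\gg p$ such triples. Their dual surfaces are distinct and irreducible, so they meet in $O(1)$ irreducible curves of bounded degree. One of these, $\Lambda$, has the following property: for each of $\gg p$ curves $\gamma\in\mathcal C$, it contains $\gg p$ planes $\Pi_\ell$ tangent to $\gamma$.

The curve $\Lambda$ is not a line, because every point lies on $o(p)$ lines of $\mathcal L$. So a general plane $\Pi(t)$ of $\Lambda$ touches $\gamma$ at a point $x(t)$ that moves with $t$. In homogeneous coordinates $\Pi(t)\cdot x(t)=\Pi(t)\cdot x'(t)=0$, and hence $\Pi'(t)\cdot x(t)=0$. Thus $\gamma$ lies on the surface swept out by the lines $\Pi(t)\cap\Pi'(t)$. This surface has bounded degree and contains $\gg p$ curves of $\mathcal C$, which is impossible.

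\step{Step 6: the contradiction.}
By Step 5 and \eqref{total},
\[\sum_\ell c_\ell(B_0,W)^2\le\sum_\ell c_\ell(B_0)c_\ell(W)=o(p).\]
By \eqref{rho} and \eqref{variance}, the proportion of pairs in $B_0\times W$ with direction outside $T$ is therefore $1-\theta+o(1)\le\delta+o(1)$. But a proportion at least $\frac32\delta-o(1)$ of $W$ lies in $B_0$, and $T$ is disjoint from $D(B)$. This is a contradiction.
\end{proof}

\section{Subsets of surfaces}\label{surfaces}

Let $\Theta$ be a set of lines of $\PP$. Say that $X\subseteq B$ is \emph{flat outside} $\Theta$ if, for each fixed $\beta>0$, only $O(1)$ lines $\ell\notin\Theta$ have $c_\ell(X)>\beta$. In that case $\sum_{\ell\notin\Theta}c_\ell(X,Y)^2=o(p)$ for any $Y\subseteq B$, by \eqref{total}. So \eqref{rho} and \eqref{variance} give
\begin{equation}\label{approx}
\rho_P(X,Y)=\kappa_X\kappa_Y+\sum_{\ell\in\Theta,\ \ell\ni P}c_\ell(X,Y)-\frac1p\sum_{\ell\in\Theta}c_\ell(X,Y)+o(1)
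\end{equation}
for \emph{almost all} $P$, meaning all but $o(p^2)$.

\begin{prop}\label{flat}
Let $\Sigma$ be an irreducible surface of bounded degree $s\ge2$, defined over $\FF_p$. If $\Sigma$ is a cylinder, let $\Theta$ be the set of lines through the direction of its axis. If $\Sigma$ is a quadric cone with affine vertex, let $\Theta$ be the set of tangents to its conic at infinity. Otherwise let $\Theta=\varnothing$. Then every $X\subseteq B\cap\Sigma$ is flat outside $\Theta$.
\end{prop}

\begin{proof}
Fix $\beta>0$, call $\ell\notin\Theta$ \emph{heavy} if $c_\ell(X)>\beta$, and suppose that the number of heavy lines is unbounded.

\step{Step 1: choice of lines.}
If $Q$ is not the direction of an axis, at most $s^2$ lines of direction $Q$ lie in $\Sigma$, and the others meet it in at most $s$ points. So $\rho_Q(X)=O(1)$, and $Q$ lies on $O(1)$ heavy lines by \eqref{pencil}. We may therefore discard the $O(1)$ heavy lines that lie in the projective closure $\overline\Sigma$, or at infinity in a plane containing a singular curve of $\Sigma$.

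Call a plane over $\Fb$ a \emph{trope} if it is tangent to $\Sigma$ along a curve. Either there are $O(1)$ tropes, or $\Sigma$ is developable. In the second case, all but $O(1)$ tropes cut $\Sigma$ in a curve whose only multiple component is a double line. In both cases, discard the lines at infinity of the $O(1)$ tropes just mentioned.

If a remaining heavy line lies in a trope, then $s\ge3$, by the definition of $\Theta$. For any fixed $R$, we can now choose $R$ heavy lines that meet pairwise outside $\overline\Sigma$, and of which either all or none lie in a trope.

\step{Step 2: irreducibility.}
Take two of these lines. Choose coordinates $(u,v,z)$ in which their classes are $u=\text{const}$ and $v=\text{const}$. The equation $f$ of $\Sigma$ may be taken monic of degree $s$ in $z$. The monodromy group $G\le S_s$ of $\Sigma$ over the $(u,v)$-plane is transitive, and it is generated by loops around the components of the branch curve.

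Let $G_u$, $G_v$ and $G_0$ be the normal subgroups generated by loops around the components $u=\text{const}$, the components $v=\text{const}$, and the remaining components. Components of the first two kinds come from tropes, and their loops act as transpositions.

We claim that $G_0$ is transitive. Without tropes $G_0=G$, so suppose that there are tropes and that $G_0$ is intransitive. Its orbits form a system of blocks, and some transposition must move a block. So the blocks are singletons and $G_0=1$. Now $G$ is transitive and generated by transpositions, so $G=S_s$. The normal subgroups $G_u$ and $G_v$ contain transpositions, so both equal $S_s$. But they commute, since the cover is unbranched over a product of two punctured lines. This contradicts $s\ge3$.

Consider the cover $f(u,v,z)=f(u',v,z')=0$ of $(u,u',v)$-space. Its monodromy along a general line $(u,u')=\text{const}$ is a normal subgroup of its full monodromy group. It contains the loops around the branch components of the third kind, for either factor, and each such loop acts trivially on the other factor. Hence it contains $G_0\times G_0$. So the curve $f(u,v,z)=f(u',v,z')=0$ in $(v,z,z')$-space is irreducible for all but $O(p)$ pairs $(u,u')\in\FF_p^2$. Likewise, all but $O(1)$ sections $u=\text{const}$ of $\Sigma$ are irreducible.

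\step{Step 3: almost orthogonality.}
Let $E(u,v)+1$ be the number of rational points of $\Sigma$ above $(u,v)$. By Weil's bound, $\sum_vE(u,v)E(u',v)=O(\sqrt p)$ for all but $O(p)$ pairs $(u,u')$, and the sum is always $O(p)$. So the trace of $(EE^{\mathsf T})^2$ is $O(p^3)$, and the matrix $E$ has operator norm $O(p^{3/4})$.

For each chosen line $\ell$ put $\psi_\ell(x)=\nu_X(\Pi)-\kappa_X$, where $\Pi$ is the plane of the class $\ell$ through $x$. Then $|\psi_\ell|\le1$, and $\psi_\ell$ has mean zero on the class. Hence $\sum_{x\in\Sigma(\FF_p)}\psi_\ell(x)\psi_{\ell'}(x)=O(p^{7/4})$ for $\ell\ne\ell'$. Also $\sum_{x\in X}\psi_\ell(x)=p^2c_\ell(X)>\beta p^2$. By the Cauchy--Schwarz inequality,
\[(R\beta p^2)^2\le|X|\sum_{x\in\Sigma(\FF_p)}\Big(\sum_\ell\psi_\ell(x)\Big)^2\le p^2\big(Rsp^2+O(R^2p^{7/4})\big).\]
This fails for $R>s/\beta^2$ and large $p$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{explicit}}\label{proofs}

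\begin{proof}[Proof of Theorem \ref{explicit}]
A spectral set in the stated range has $kp$ elements, where $K:=k+1\ge13p/16$ and $k<p$. In particular $k\ge2p/3$. Since $T$ and $D(B)$ are disjoint, Proposition \ref{Tlarge} gives $9|D(B)|\le7p^2-7p-5$. Put $q=p^2-Kp+K^2$. The denominator in Lemma \ref{many} equals $q-3K+3$, so
\begin{align*}
0&\ge9(Kp-p-1)^2-(7p^2-7p-5)(q-3K+3)\\
&>p^2(9K^2-7q)+3p\big(K(p-6)-4p\big).
\end{align*}
Both terms in the last line are nonnegative when $K\ge13p/16$ and $p\ge11$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We continue with the sequence of Section \ref{curves}. By Proposition \ref{onsurface} and a diagonal argument, there is a finite or infinite list of distinct irreducible surfaces $\Sigma_i$ with two properties. Each has bounded degree and contains $\gg p^2$ points of $B$. For every $\eta>0$, finitely many of them contain all but $\eta p^2$ points of $B$ for large $p$.

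The first property implies that $\Sigma_i$ is defined over $\FF_p$ and is not a plane. Put $X_i=B\cap\Sigma_i$, and let $\Theta_i$ be as in Proposition \ref{flat}.

Suppose that $|\Theta_i\cap\Theta_j|=O(1)$ for some $i,j$, possibly equal. Then $\sum_\ell c_\ell(X_i)c_\ell(X_j)=o(p)$. By \eqref{rho} and \eqref{variance}, $\rho_P(X_i,X_j)>0$ for almost all $P$, contrary to $\theta>0$. So the $\Sigma_i$ are all cylinders with the same axis direction, or all quadric cones.

\step{Case 1: cylinders with axis direction $Q$.}
The standard deviation $\sqrt{c_\ell}$ is subadditive, and $c_\ell(X)\le\kappa_X$ for $X\subseteq B$. So $B$ itself is flat outside the set of lines through $Q$. By \eqref{approx} and \eqref{pencil}, for almost all $P$,
\[\rho_P(B)=c_{PQ}(B)+\big(\kappa^2-\rho_Q(B)/p\big)+o(1).\]
A line contains at most $k$ points of $B$, so the bracket is at least $-o(1)$. The left side vanishes on $T$. We draw two conclusions:
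\begin{itemize}
\item[(a)] there are $\gg p$ lines $\ell\ni Q$ with $c_\ell(B)=o(1)$;
\item[(b)] $\rho_Q(B)/p\to\kappa^2$, so all but $o(p^2)$ points of $B$ lie on lines of direction $Q$ with at least $k/2$ points of $B$.
\end{itemize}

Let $\Sigma$ be a finite union of the $\Sigma_i$ for which $B'=B\setminus\Sigma$ has at most $\kappa(\delta-\kappa)p^2/8$ points. The set $B'$ is $(e-O(1))$-dependent, so $H_{B'}(j)\le|B'|/2$ for some $j=e/2-O(1)$, by \eqref{half}.

Let $N\le(\delta-\kappa+o(1))p/4$ be the number of lines as in (b) that lie outside $\Sigma$, and let $r_1,\dots,r_N\le k$ be their numbers of points. Each of them is separated from the others by a product of $N-1$ planes. Hence
\[H_{B'}(j)\ge\sum_y\min\{r_y,\,j-N\}\ge\min\Big\{1,\frac{\delta+\kappa}{4\kappa}\Big\}|B'|-o(p^2).\]
As $\delta>\kappa$, the last minimum exceeds $1/2$. Therefore $|B'|=o(p^2)$.

The base of the cylinder $\Sigma$ is a plane curve of bounded degree. Its components are defined over $\FF_p$ and have degrees $d_i\ge2$. For all but $O(1)$ directions, each component has a simple tangent at which the projections of the others are unbranched. By Lemma \ref{monodromy} the joint monodromy group is then $\prod S_{d_i}$, which contains elements without fixed points.

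By Chebotarev's theorem, for all but $O(1)$ lines $\ell\ni Q$ there are $\gg p$ planes of the class $\ell$ with no rational point of $\Sigma$. These planes contain $o(p^2)$ points of $B$ in total, so $c_\ell(B)\gg1$. This contradicts (a).

\step{Case 2: quadric cones.}
Fix one cone $\Sigma_i$. In suitable coordinates its rational points are $t(x^2,xy,y^2)$. Apart from the vertex, they split into two \emph{half-cones} according to the quadratic character of $t$. Let $X_\pm$ be the corresponding parts of $X_i$, of densities $\kappa_\pm$, labelled so that $\kappa_+\gg1$.

The planes of a class $\ell\in\Theta_i$ are the level sets of $t(ax+by)^2$ for some $a,b$. So each half-cone meets only $(p+1)/2$ of them, and the two share just one. Hence, uniformly for $\ell\in\Theta_i$,
\[c_\ell(X_+)\ge\kappa_+^2-o(1),\qquad c_\ell(X_+,X_-)=-\kappa_+\kappa_-+o(1).\]
Asymptotically half of the points of $\PP$ lie on no tangent to the conic (internal points), and half lie on two (external points).

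Apply \eqref{approx} to $X_+$. At internal points it gives $\frac1p\sum_{\Theta_i}c_\ell(X_+)\le\kappa_+^2+o(1)$. So $\rho_P(X_+)\ge2\kappa_+^2-o(1)$ at almost all external points, and all but $o(p^2)$ points of $T$ are internal. At almost all internal points, \eqref{approx} also gives $\rho_P(X_+,X_-)=2\kappa_+\kappa_-+o(1)$. Hence $\kappa_-\to0$.

Moreover, all but $o(p)$ of the $p+1$ tangents meet $T$ in $o(p)$ points. If $\delta<1$, these tangents would all be components of $M=0$, which is impossible. So $\delta=1$.

Let $r_1\ge\dots\ge r_{p+1}$ be the numbers of points of $X_i$ on the generators of the cone, not counting the vertex. They are at most $p/2$. After passing to a subsequence, $r_{\lceil yp\rceil}/p$ converges to a nonincreasing function $\varrho_i:(0,1]\to[0,\frac12]$. Remove the generators two at a time by planes and apply \eqref{horace}. For $j=(\frac12-o(1))p$ this gives
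\[\liminf\frac{H_{X_i}(j)}{p^2}\ge\int_0^1\min\Big\{\varrho_i(y),\frac{1-y}2\Big\}\,dy\ge\int_0^1\varrho_i(y)(1-y)\,dy\ge\frac12\int_0^1\varrho_i(y)\,dy.\]
The last step is Chebyshev's inequality for monotone functions. Since $\int\varrho_i=\lim\kappa_{X_i}>0$, the last two inequalities are both equalities only if $\varrho_i=\frac12$ almost everywhere.

Distinct cones share $O(p)$ rational points. By \eqref{horace} we may therefore add these estimates over any finite number of cones. On the other hand $H_B(\lfloor(e-1)/2\rfloor)\le|B|/2$ by \eqref{half}. Letting $\eta\to0$, we conclude that $\varrho_i=\frac12$ almost everywhere, for every $i$.

As $\kappa<1$, there is only one cone. Thus $\kappa=\frac12$, and $B$ differs from a half-cone in $o(p^2)$ points. In particular $c_\ell(B)=\frac14+o(1)$, uniformly over the tangents $\ell$.

Finally, choose a generator with at least two points of $B$, and let $\ell$ be the tangent at its direction. Every other point $P$ of $\ell$ lies on two tangents, so \eqref{pencil} gives $\rho_P(B)\ge\frac12-\frac14-o(1)>0$. Hence $\ell\subseteq D(B)$, contrary to Proposition \ref{basic}(2).
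\end{proof}

\section{Conclusion}\label{conclusion}

Any sequence of counterexamples to Fuglede's conjecture in $\ZZ_p^3$ with $p\to\infty$ must have $|A|=kp$ with $k=o(p)$. We have not been able to exclude this range, even for $k=2$, and the compactness arguments above give no rate for the $o(p)$.

Sections \ref{pairs}--\ref{planecurves} apply to every $k$. The hypothesis $k\gg p$ is needed afterwards for three purposes. It makes $T$ dense in $\PP$, it makes $e$ comparable to $p$, and it ensures that the curves and surfaces carrying $B$ have bounded degree. For small $k$, the natural target is the statement that underlies our proofs: if $B$ satisfies Proposition \ref{basic}(2), (3) and \eqref{vanish}, with $e\le p-2$, then no nonzero form of degree $e$ vanishes on $D(B)$. By Section \ref{pairs}, this would imply the full conjecture in $\ZZ_p^3$.

\end{document}
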